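\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\UU}{\mathbb U}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
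\newtheorem{rmks}[theorem]{Remarks}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\begin{document}

\title[The range of higher-rank graph $C^*$-algebras]{Higher-Rank Graph $C^*$-algebras: The Range of the Elliott Invariant and Desingularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $k$ we determine which stably finite classifiable $C^*$-algebras are Morita equivalent to twisted $C^*$-algebras of row-finite $k$-graphs with no sources. Those of real rank zero all come from untwisted $3$-graphs, and come from $2$-graphs exactly when $K_1$ is torsion-free. We also desingularize every finitely aligned $k$-graph to a $(k+1)$-graph, and show that for groupoids the increase in rank is unavoidable when $k\ge2$.
\end{abstract}

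\maketitle

\section{Introduction}

A $k$-graph is a countable category whose morphisms have degrees in $\NN^k$ and factor in exactly one way along each decomposition of their degree. Kumjian and Pask \cite{KP} attached a $C^*$-algebra $C^*(\Lambda)$ to each $k$-graph $\Lambda$ that is row-finite and has no sources; we call such $k$-graphs \emph{regular}. Raeburn, Sims and Yeend \cite{RSY} extended the construction to finitely aligned $k$-graphs, and Farthing, Muhly and Yeend \cite{FMY} used an inverse semigroup to show that the resulting algebras are again groupoid algebras. The versions $C^*(\Lambda,c)$ twisted by a $2$-cocycle are due to Kumjian, Pask and Sims \cite{KPS}.

These constructions are meant to give combinatorial models for $C^*$-algebras that directed graphs cannot reach, so one wants to know which algebras they do reach. For $k=1$ the simple ones are understood: up to Morita equivalence, they are the simple AF algebras and the UCT Kirchberg algebras with free $K_1$ \cite{KPR,Dr,Sz}. The question of which \emph{finite} $C^*$-algebras occur in higher rank was raised by Pask, Raeburn, R{\o}rdam and Sims \cite{PRRS}. They obtained a class of A$\TT$ algebras from $2$-graphs, including the irrational rotation and Bunce--Deddens algebras, and further families were found in \cite{PSS}. General classifiable algebras are now known to have \'etale groupoid models \cite{Pu,Li,IR}, but those constructions do not produce higher-rank graphs. To our knowledge, the stably finite range has not been described for any $k\ge2$.

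Our main result, Theorem~\ref{thm:range}, describes it for all $k\ge2$ at once. Let $A$ be a unital, stably finite, classifiable $C^*$-algebra. Then $A$ is Morita equivalent to a twisted algebra of a regular $k$-graph if and only if
\begin{itemize}
\item the torus $\TT^{k-1}$ acts on the trace simplex of $A$ in such a way that the invariant continuous affine functions are the closure of the image of $K_0(A)$, and
\item when $k=2$, the group $K_1(A)$ is torsion-free.
\end{itemize}
If $A$ has real rank zero, then the first condition is automatic and no twist is needed. Thus \emph{every stably finite classifiable $C^*$-algebra of real rank zero is Morita equivalent to the $C^*$-algebra of a $3$-graph}. Outside real rank zero, each increase of $k$ produces new simple algebras, and so does twisting (Corollary~\ref{cor:hierarchy} and Proposition~\ref{prop:hopf}).

The method also bears on a problem that goes back to the introduction of finitely aligned graphs. Drinen and Tomforde \cite{DT} showed that any $1$-graph can be replaced by a regular one without changing its algebra up to Morita equivalence. In higher rank, Farthing \cite{F} and Webster \cite{W} removed sources from row-finite graphs, but the removal of infinite receivers remained open (see the introduction to \cite{W}). We prove that the groupoids of \cite{FMY} for a finitely aligned $k$-graph are always equivalent to groupoids of regular $(k+1)$-graphs (Theorem~\ref{thm:desing}). For every $k\ge2$ we exhibit a finitely aligned $k$-graph whose boundary-path groupoid is not equivalent to that of any regular $k$-graph (Theorem~\ref{thm:sharp}).

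Section~\ref{sec:motivation} sketches the ideas, and Section~\ref{sec:prelim} records the results we quote. In Section~\ref{sec:models} we introduce graded inverse semigroups of partial isometries, which we call models. Section~\ref{sec:graph} turns each model into a higher-rank graph, and Section~\ref{sec:desing} applies this to desingularization. Sections~\ref{sec:blocks} and~\ref{sec:limit} construct simple models with prescribed invariant. The range theorem is proved in Section~\ref{sec:range}, where we also compare it with earlier results.

\section{Motivation}\label{sec:motivation}

This section is informal, and no proof depends on it.

An AF algebra is Morita equivalent to the graph algebra of its Bratteli diagram. Suppose that it has an automorphism carrying matrix units to sums of matrix units. After telescoping, each finite-dimensional stage embeds in the next in two commuting ways: by the inclusion and by the automorphism. Drawing one in blue and the other in red gives a $2$-graph, whose algebra is Morita equivalent to the crossed product. (Layered $2$-graphs of this shape occur among the examples in \cite{ES}.) With $n$ commuting automorphisms one gets an $(n+1)$-graph. By Takai duality, then, it is enough to find a $\ZZ^n$-graded inverse semigroup of partial isometries whose degree-zero part is a union of finite systems of matrix units. In \cite{FMY} an inverse semigroup is built from a graph; we go in the opposite direction. The advantage is that such semigroups pass to corners, tensor products and inductive limits.

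One would now like to build classifiable algebras as inductive limits in the usual way. Simplicity is obtained by adding finite-dimensional representations to the connecting maps, as in Goodearl \cite{Go} and Dadarlat \cite{Da}, and traces are controlled by approximating Markov operators, as in Thomsen \cite{Th}. Two things stand in the way.

First, our unit spaces are totally disconnected, so we cannot import $K$-theory from CW-complexes. We take it instead from modules over $\ZZ[t,t^{-1}]$, as R{\o}rdam did for purely infinite algebras \cite{Ro95}, and order the modules so that the resulting algebras have many graded finite-dimensional representations.

Second, to produce traces that projections do not distinguish, one wants copies of $C(\TT)$ whose generator has degree one. But the $K_1$-class of such a unitary would survive in the limit. We therefore use the algebra of a power partial isometry, studied by Hancock and Raeburn \cite{HR}. It has no $K_1$, and once its short orbits are discarded its traces are close to those of $C(\TT)$.

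\section{Preliminaries}\label{sec:prelim}

\subsection{Higher-rank graphs and their groupoids}

We use the notation of \cite{FMY}. For a finitely aligned $k$-graph $\Lambda$, the path space is $X_\Lambda$, the boundary-path space is $\partial\Lambda$, and the shifts are $\sigma^m$. We view the ample Hausdorff groupoid $\Gg_\Lambda$ as the union of the compact open bisections
\[
Z(\lambda,\mu)=\{(\lambda x,d(\lambda)-d(\mu),\mu x):x\in X_\Lambda,\ r(x)=s(\lambda)\},\qquad s(\lambda)=s(\mu).
\]
The middle coordinate is the \emph{degree cocycle}. The characteristic function of any compact open set is a linear combination of the $1_{Z(\lambda,\mu)}$. Write $\Gg^\partial_\Lambda=\Gg_\Lambda|_{\partial\Lambda}$. By \cite[Theorems~6.9 and~6.13]{FMY}, $C^*(\Gg_\Lambda)$ is the Toeplitz algebra $\mathcal TC^*(\Lambda)$ and $C^*(\Gg_\Lambda^\partial)$ is $C^*(\Lambda)$. When $\Lambda$ is regular, $\partial\Lambda$ is the infinite-path space $\Lambda^\infty$; we then understand $Z(\lambda,\mu)$ as a subset of $\Gg^\partial_\Lambda$, and every compact open subset of $\Gg^\partial_\Lambda$ is a finite disjoint union of such sets. We put $Z(\lambda)=Z(\lambda,\lambda)$ and $\one=(1,\dots,1)$.

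Let $\Lambda$ be regular. A \emph{cocycle} on $\Lambda$ is a $\TT$-valued function $c$ on composable pairs that equals $1$ when either argument is a vertex and satisfies $c(\lambda,\mu)c(\lambda\mu,\nu)=c(\mu,\nu)c(\lambda,\mu\nu)$. The algebra $C^*(\Lambda,c)$ is universal for partial isometries $s_\lambda$ such that the $s_v$ are mutually orthogonal projections and
\[
s_\lambda s_\mu=c(\lambda,\mu)s_{\lambda\mu},\qquad s_\lambda^*s_\lambda=s_{s(\lambda)},\qquad s_v=\sum_{\lambda\in v\Lambda^m}s_\lambda s_\lambda^*.
\]
It is a twisted groupoid algebra of $\Gg^\partial_\Lambda$, and a gauge-equivariant homomorphism that kills no $s_v$ is injective \cite[Sections~6 and~7]{KPS}.

All groupoids below are second countable, ample and Hausdorff. \emph{Equivalence} is meant in the sense of \cite{MRW}, and implies Morita equivalence of $C^*$-algebras. A groupoid is equivalent to its reduction to any open set that meets every orbit. By \cite{CRS}, $\Gg$ and $\Hh$ are equivalent if and only if $\Gg\times\Rr\cong\Hh\times\Rr$, where $\Rr$ is the full equivalence relation on $\NN$.

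\subsection{Classifiable $C^*$-algebras}

A $C^*$-algebra is \emph{classifiable} if it is simple, separable, nuclear and $\Zz$-stable and satisfies the UCT. Higher-rank graph algebras contain nonzero projections, so for questions of Morita equivalence we may restrict attention to unital classifiable algebras. The \emph{invariant} of a unital algebra $A$ is
\[
(K_0(A),[1],K_1(A),T(A),\rho_A),
\]
where $T(A)$ is the simplex of tracial states and $\rho_A:K_0(A)\to\Aff T(A)$ is the pairing. We use the following results.
\begin{itemize}
\item[(C1)] Unital classifiable algebras with isomorphic invariants are isomorphic \cite{GLN,EGLN,TWW,CETWW}; see \cite{CGSTW} for this formulation.
\item[(C2)] A unital, stably finite, classifiable algebra has real rank zero if and only if $\rho_A$ has dense range \cite[Theorem~7.2]{Ro04}.
\item[(C3)] Let $A\ne\CC$ be simple, separable, unital and nuclear. Suppose that for every $m$ and every nonzero $a\in A_+$ there are homomorphisms $\psi:M_m\to A$ with $1-\psi(1)\precsim a$ which commute arbitrarily well with any given finite set. Then $A$ is $\Zz$-stable \cite[Theorem~4.1]{HO}.
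\end{itemize}

\begin{dfn}
A unital $C^*$-algebra $A$ with $T(A)\neq\emptyset$ \emph{satisfies $(\mathrm T_n)$} if there is a continuous action of $\TT^n$ on $T(A)$ by affine homeomorphisms such that the uniform closure of $\rho_A(K_0(A))$ is the space of invariant functions in $\Aff T(A)$.
\end{dfn}

Clearly $(\mathrm T_n)$ implies $(\mathrm T_{n+1})$. For the algebras in (C2), condition $(\mathrm T_0)$ is real rank zero.

Let a torus $K$ act continuously and affinely on a metrizable Choquet simplex $T$. A \emph{chart} is a finite family $(\tau_w,\mu_w)_{w\in W}$, where $\tau_w\in T$ and $\tau\mapsto\mu_w^\tau$ is a weak*-continuous, affine, $K$-equivariant map from $T$ to the positive measures on $K$, such that the invariant functions $h_w(\tau)=\mu_w^\tau(K)$ add up to $1$. A chart defines an operator on $\Aff T$ by
\[
(Ef)(\tau)=\sum_w\int_Kf(z\tau_w)\,d\mu_w^\tau(z).
\]

\begin{lemma}\label{lem:chart}
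For finite $F\subseteq\Aff T$ and $\varepsilon>0$ there is a chart with $\|Ef-f\|<\varepsilon$ for all $f\in F$.
\end{lemma}

\begin{proof}
By the theorem of Lazar and Lindenstrauss \cite{LL}, the identity on $\Aff T$ is a strong limit of operators $f\mapsto\sum_wf(\tau_w)k_w$, where $\tau_w\in T$ and the $k_w\in\Aff T$ are nonnegative with sum $1$. Choose one that is within $\varepsilon$ of the identity on the compact set $\{f(z\,\cdot):f\in F,z\in K\}$, and put $d\mu_w^\tau(z)=k_w(z^{-1}\tau)\,dz$.
\end{proof}

\section{Graded Inverse Semigroups of Partial Isometries}\label{sec:models}

Let $\UU$ be either $\{1\}$ (the \emph{untwisted} case) or $\TT$ (the \emph{twisted} case). Partial isometries $s,t$ are \emph{orthogonal} if $s^*t=st^*=0$. A \emph{system} $\mm$ is a complete set of matrix units for a finite-dimensional $C^*$-algebra. Its \emph{components} correspond to the simple summands, and its \emph{units} are the projections in $\mm$. If $f,f'$ are units in the same component, $e(f,f')$ is the matrix unit from $f'$ to $f$. We write $\langle\mm\rangle$ for the set of orthogonal sums of $\UU$-multiples of elements of $\mm$.

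\begin{dfn}
A \emph{model of rank $n$} is a separable $C^*$-algebra $B$, graded over $\ZZ^n$ by a strongly continuous action $\gamma$ of $\TT^n$, together with a set $S\ni0$ of homogeneous partial isometries such that
\begin{itemize}
\item[(M1)] $S$ spans a dense subspace of $B$ and is closed under products, adjoints, multiplication by $\UU$, and sums of orthogonal elements of equal degree;
\item[(M2)] every finite subset of the degree-zero part $S_0$ lies in $\langle\mm\rangle$ for some system $\mm\subseteq S_0$.
\end{itemize}
A \emph{morphism} is a degree-preserving homomorphism that carries one semigroup into the other.
\end{dfn}

By (M1), $S$ is an inverse semigroup. Its projections commute, and we call them \emph{diagonal}. By (M2), they are closed under joins and relative complements. An untwisted model generates a twisted one, and a model of rank $n$ may be regarded as having any larger rank.

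\begin{examples}\label{ex:models}
\begin{enumerate}
\item The AF algebra of a Bratteli diagram, with the partial permutation matrices of its finite-dimensional stages, is an untwisted model of rank $0$. If an automorphism $\alpha$ satisfies $\alpha(S)=S$, and $w$ implements $\alpha$, then the crossed product with the semigroup $\{sw^m:s\in S,m\in\ZZ\}$ is a model of rank $1$.
\item An ample groupoid is AF \cite{Re} precisely when its compact open bisections satisfy (M2). So if $c:\Gg\to\ZZ^n$ is a continuous cocycle with AF kernel, then $C^*_r(\Gg)$ is an untwisted model of rank $n$. Here $S$ consists of the characteristic functions of the compact open bisections on which $c$ is constant.
\end{enumerate}
\end{examples}

Given a countable set $I$ and a function $\delta:I\to\ZZ^n$, grade $B\otimes\Kk(\ell^2(I))$ by $\deg(b\otimes e_{ij})=\deg b+\delta(i)-\delta(j)$. With the semigroup of finite orthogonal sums of elements $s\otimes e_{ij}$ of equal degree, this is called an \emph{amplification} of $B$.

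\begin{lemma}\label{lem:permanence}
Models of rank $n$ are closed under finite direct sums, sequential inductive limits, corners by diagonal projections, and amplifications. The minimal tensor product of models of ranks $n$ and $n'$ is a model of rank $n+n'$.
\end{lemma}

\begin{proof}
In each case the semigroup consists of the orthogonal sums of the evident elements. For a corner $pBp$, include $p$ in the given finite set and keep the matrix units under $p$. The only point that is not immediate is (M2) for an amplification.

Let $S'$ be the degree-zero semigroup of the amplification, and call a projection $p\in S'$ \emph{tame} if $pS'p$ satisfies (M2). The projections $e\otimes e_{ii}$ are tame, so it is enough to show that the sum of orthogonal tame projections $p$ and $q$ is tame. Let $F\subseteq(p+q)S'(p+q)$ be finite. Cutting by $p$ and $q$ and taking adjoints, we may assume $F\subseteq pS'p\cup qS'q\cup pS'q$.

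Choose a system $\nn\subseteq qS'q$ such that $\langle\nn\rangle$ contains $F\cap qS'q$ and $s^*s$ for $s\in F\cap pS'q$. Fix a unit $q_v$ in each component $v$ of $\nn$. Each $s\in F\cap pS'q$ is an orthogonal sum of products $s'e$, where $e\in\nn$ and $s'\in pS'q$ has some $q_v$ as initial projection. For each $v$ that occurs, let $s_v$ be one of the corresponding $s'$; the others are $(s's_v^*)s_v$. Choose a system $\mm\subseteq pS'p$ such that $\langle\mm\rangle$ contains $F\cap pS'p$ and all these $s's_v^*$. Consider the elements $e(f,q_v)s_v^*f'$, where $f$ is a unit of the component $v$ and $f'\le s_vs_v^*$ is a unit of $\mm$. Their initial projections are units of $\mm$, and their final projections are mutually orthogonal and lie under $q$. So together with $\mm$ they generate a system. Adding the components of $\nn$ that did not occur gives a system $\mm'$ with $F\subseteq\langle\mm'\rangle$.
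\end{proof}

\section{The Higher-Rank Graph of a Model}\label{sec:graph}

\begin{theorem}\label{thm:graph}
Every nonzero model $B$ of rank $n$ is Morita equivalent to $C^*(\Gamma,c)$ for a regular $(n+1)$-graph $\Gamma$ and a $\UU$-valued cocycle $c$. If $B=C^*_r(\Gg)$ is as in Examples~\ref{ex:models}(2), then $\Gamma$ can be chosen so that $\Gg$ is equivalent to $\Gg^\partial_\Gamma$.
\end{theorem}

\begin{proof}
Replace $B$ by its amplification with $I=\ZZ^n$ and $\delta=\mathrm{id}$. Translation then gives a representation $m\mapsto w_m$ of $\ZZ^n$ by unitary multipliers with $\deg w_m=m$ and $w_mS=S$. For $a=(a_0,\dots,a_n)\in\NN^{n+1}$, put $|a|=\sum_ia_i$ and $\bar a=(a_1,\dots,a_n)$. By (M2) and separability there are nonempty systems $\mm_0,\mm_1,\dots$ in $S_0$ which together span a dense subspace of the fixed-point algebra $B_0$ and satisfy
\begin{equation}\label{eq:nested}
w_{\bar a}^*\langle\mm_j\rangle w_{\bar a}\subseteq\langle\mm_{j+|a|}\rangle\qquad(a\in\NN^{n+1}).
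\end{equation}
Indeed, it suffices to arrange \eqref{eq:nested} for $|a|=1$. If $S_0$ is countable, we also arrange that $\bigcup_j\langle\mm_j\rangle=S_0$.

Let $V_j$ be the set of components of $\mm_j$, let $\Gamma^0=\bigsqcup_jV_j$, and fix a unit $p_v$ in each component $v$. A \emph{path} of degree $a$ with range $v\in V_j$ is a triple $\lambda=(v,a,f)$, where $f$ is a unit of $\mm_{j+|a|}$ lying under $w_{\bar a}^*p_vw_{\bar a}$. Its source is the component of $f$. Put $t_\lambda=w_{\bar a}\,e(f,p_{s(\lambda)})$. Then each $v\Gamma^a$ is finite and nonempty, and
\begin{equation}\label{eq:CK}
t_\lambda^*t_\lambda=p_{s(\lambda)},\qquad p_v=\sum_{\lambda\in v\Gamma^a}t_\lambda t_\lambda^*.
\end{equation}
For $\mu=(s(\lambda),b,f')$ we have
\[
t_\lambda t_\mu=w_{\bar a+\bar b}\,\big(w_{\bar b}^*\,e(f,p_{s(\lambda)})\,w_{\bar b}\big)\,e(f',p_{s(\mu)}).
\]
The middle factor lies in $\langle\mm_{j+|a+b|}\rangle$, and its initial projection dominates $f'$. So there are a unique path $\lambda\mu\in v\Gamma^{a+b}$ and a unique $c(\lambda,\mu)\in\UU$ with $t_\lambda t_\mu=c(\lambda,\mu)t_{\lambda\mu}$, and $s(\lambda\mu)=s(\mu)$.

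A path is determined by its range, its degree and the projection $t_\lambda t_\lambda^*$. Hence associativity in $B$ shows that $\Gamma$ is a category, with identities $(v,0,p_v)$, and that $c$ is a cocycle. By \eqref{eq:CK},
\[
\sum_{\lambda\in v\Gamma^a}\ \sum_{\mu\in s(\lambda)\Gamma^b}t_{\lambda\mu}t_{\lambda\mu}^*=p_v=\sum_{\nu\in v\Gamma^{a+b}}t_\nu t_\nu^*,
\]
so each $\nu$ equals $\lambda\mu$ for exactly one pair $(\lambda,\mu)$. Thus $\Gamma$ is a regular $(n+1)$-graph.

The assignment $s_\lambda\mapsto t_\lambda\otimes e_{r(\lambda),s(\lambda)}$ defines a homomorphism $\pi:C^*(\Gamma,c)\to B\otimes\Kk(\ell^2(\Gamma^0))$. It intertwines the gauge action with $z\mapsto\gamma_{(z_1/z_0,\dots,z_n/z_0)}\otimes\Ad U_z$, where $U_z$ is multiplication by $z_0^{-j}$ on $V_j$. So $\pi$ is injective.

We claim that its range is the corner by $P=\sum_vp_v\otimes e_{vv}$. Let $v\in V_j$, $v'\in V_{j'}$ and $s=w_ms_0$ with $s_0\in\langle\mm_l\rangle$. Choose $a,b$ with $\bar a-\bar b=m$, and then increase $a_0$ and $b_0$ until $j+|a|=j'+|b|=L$ and $w_{\bar a}^*sw_{\bar b}=w_{\bar b}^*s_0w_{\bar b}\in\langle\mm_L\rangle$. For $\lambda\in v\Gamma^a$ and $\mu\in v'\Gamma^b$, the element $t_\lambda^*st_\mu$ is then either $0$ or a $\UU$-multiple of $p_{s(\lambda)}=p_{s(\mu)}$. So
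\begin{equation}\label{eq:onto}
p_vsp_{v'}=\sum_{\lambda,\mu}t_\lambda(t_\lambda^*st_\mu)t_\mu^*
\end{equation}
is a sum of $\UU$-multiples of elements $t_\lambda t_\mu^*$, and the claim follows. The corner is full because the $p_v$ generate $B_0$ as an ideal.

In the groupoid case, the corner is $C^*_r(\Hh)$, where $\Hh$ is the reduction of $\Gg\times\Rr$ to a clopen set meeting every orbit. The map $\pi$ carries each $Z(\lambda,\mu)$ to a compact open bisection of $\Hh$, and by \eqref{eq:onto} every compact open bisection of $\Hh$ is a disjoint union of such images. So $\pi$ restricts to an isomorphism between the inverse semigroups of compact open bisections. An ample groupoid is recovered from this semigroup as a groupoid of germs \cite{Ex}, so $\Gg^\partial_\Gamma\cong\Hh$.
\end{proof}

\begin{rmk}\label{rmk:UCT}
The amplification used in the proof is the crossed product of the AF algebra $B_0$ by $\Ad w$. Hence every model is nuclear and satisfies the UCT and the K\"unneth formula.
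\end{rmk}

\section{Desingularization}\label{sec:desing}

\begin{theorem}\label{thm:desing}
Let $\Lambda$ be a finitely aligned $k$-graph. Then each of $\Gg_\Lambda$ and $\Gg_\Lambda^\partial$ is equivalent to $\Gg_\Gamma^\partial$ for some regular $(k+1)$-graph $\Gamma$. In particular, $\mathcal TC^*(\Lambda)$ and $C^*(\Lambda)$ are Morita equivalent to $C^*$-algebras of regular $(k+1)$-graphs.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:graph}, it suffices to see that the kernel of the degree cocycle is AF. Take finitely many compact open bisections in the kernel. Their characteristic functions lie in the span of finitely many $s_\lambda s_\mu^*$ with $d(\lambda)=d(\mu)$. By \cite[Section~3]{RSY}, these lie in the span of a finite system of matrix units of the form $s_\lambda\prod_{\nu\in F}(s_{s(\lambda)}-s_\nu s_\nu^*)s_\mu^*$, with $d(\lambda)=d(\mu)$ and $F$ finite. These matrix units are characteristic functions of disjoint bisections, so every $\{0,1\}$-valued function in their span is a sum of some of them.
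\end{proof}

\begin{cor}
An ample groupoid is equivalent to the groupoid of a regular higher-rank graph if and only if it admits a continuous cocycle into some $\ZZ^n$ with AF kernel.
\end{cor}

\begin{proof}
Sufficiency is Theorem~\ref{thm:graph}. A groupoid equivalent to $\Gg^\partial_\Gamma$ is a reduction of $\Gg^\partial_\Gamma\times\Rr$ to a clopen set, and so inherits such a cocycle.
\end{proof}

We now show that the extra colour cannot be saved.

\begin{example}\label{ex:ledrappier}
Let $\Lambda$ be the $2$-graph with one vertex, blue edges $e_a$ and red edges $f_a$ for $a=0,1,2,\dots$, and factorizations
\begin{equation}\label{eq:rules}
e_af_a=f_1e_a,\qquad e_1f_a=f_ae_a,\qquad e_af_1=f_ae_1\qquad(a\ge2),
\end{equation}
with $e_af_b=f_be_a$ for all other pairs. (On each pair of indices $\{1,a\}$ this is a version of Ledrappier's rule of addition modulo $2$.) The rules give a bijection from blue-red to red-blue paths, and they are symmetric in the two colours.

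In every square, each index is either $1$ or the index of one of the two edges at the range. Filling in a rectangle from its range, we see that a minimal common extension of $\lambda$ and $\mu$ uses only $1$ and indices occurring in $\lambda$ or $\mu$. So $\Lambda$ is finitely aligned. A finite set of paths of nonzero degree has no common extension with $e_af_b$ for large $a\ne b$. Hence every finite exhaustive set contains the vertex, and $\partial\Lambda=X_\Lambda$. In the same way, for $k\ge2$ the $k$-graph $\Lambda_k=\Lambda\times\NN^{k-2}$ is finitely aligned and $\Gg^\partial_{\Lambda_k}=\Gg_\Lambda\times\ZZ^{k-2}$.
\end{example}

\begin{theorem}\label{thm:sharp}
For $k\ge2$, the groupoid $\Gg^\partial_{\Lambda_k}$ is not equivalent to $\Gg^\partial_\Gamma$ for any regular $k$-graph $\Gamma$.
\end{theorem}

\begin{proof}
Suppose otherwise, and identify $\Gg=\Gg_\Lambda\times\ZZ^{k-2}$ with the reduction of $\Gg_\Gamma^\partial\times\Rr$ to a compact open set. Let $c:\Gg\to\ZZ^k$ be the degree cocycle of $\Gamma$. For $q\in\ZZ^k$, let $\Gg(q)$ consist of the elements of $\Gg$ whose component $(y',m,y)$ in $\Gg^\partial_\Gamma$ satisfies $q\ge0$, $q+m\ge0$ and $\sigma^{q+m}y'=\sigma^qy$. Then:
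\begin{itemize}
\item[(a)] the sets $\Gg(q)$ are open, increase with $q$, and cover $\Gg$;
\item[(b)] if $h'g=g'h$ with $h\in\Gg(q)$, $g'\in\Gg(q+c(h))$ and $h'\in\Gg(q+c(g))$, then $g\in\Gg(q)$;
\item[(c)] only finitely many elements of $\Gg(q)$ have a given source and a given value of $c$.
\end{itemize}
The first two follow from the definition, and (c) from row-finiteness and compactness of the unit space. If $\xi:X_\Lambda\to\ZZ^k$ is continuous, then (a)--(c) persist when $c$ is replaced by $c+\xi\circ r-\xi\circ s$ and $\Gg(q)$ by $\{g:g\in\Gg(q-\xi(s(g)))\}$.

We identify $\lambda\in\Lambda\times\ZZ^{k-2}$ with the bisection of $\Gg$ that implements $y\mapsto\lambda y$, and write $c(\lambda,y)$ for the value of $c$ on its element with source $y$.

\emph{A positive direction.} Let $x\in X_\Lambda$ be the path of degree $(\infty,\infty)$ all of whose edges are $e_0$ or $f_0$. Its isotropy group is $\ZZ^2\times\ZZ^{k-2}$, and $c$ restricts to an injective homomorphism $\chi$ from this group to $\ZZ^k$. The image has finite index, so $\chi(i,j,m)=p\ge\one$ for some $(i,j,m)$. As a path in $\Gamma$, the point $x$ then has the form $\lambda\nu\nu\cdots$ with $d(\nu)=p$. So this isotropy element has a local bisection under whose iterates all points near $x$ converge to $x$.

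If $i\le0$, consider the path in $X_\Lambda$ with blue edges $e_0^Le_1e_1\cdots$ and infinitely many red edges, all equal to $f_0$. It is near $x$ for large $L$, but none of its iterates begins with $e_0^{L+1}$. Hence $i>0$, and likewise $j>0$. Put $P=(e_0^i,m)$ and $Q=(f_0^j,0)$, so that $\chi(P)+\chi(Q)=p$.

\emph{The cocycle is bounded on edges.} Let $\theta=e_0f_0$. The sets $\theta^NX_\Lambda$ form a neighborhood base at $x$, so
\[
\xi(y)=\sum_{N\ge0}\big(c(\theta,\theta^Ny)-\chi(\theta)\big)
\]
is a finite sum of continuous functions. After changing $c$ by this $\xi$, the function $c(\theta,\cdot)$ is constant. If $\lambda$ is one of $e_0,f_0,P,Q$, then $\lambda$ commutes with $\theta$, so $c(\lambda,y)=c(\lambda,\theta^Ny)=\chi(\lambda)$ for large $N$.

Fix $a\ge2$. Since $e_a$ commutes with $f_0$ and $f_a$ with $e_0$, we now have $c(e_a,f_0y)=c(e_a,y)$ and $c(f_a,e_0y)=c(f_a,y)$. Given $y$, let $y'$ be a limit point of the sequence $f_0^Ny$, so that $c(e_a,y)=c(e_a,y')$. Both $y'$ and $e_ay'$ begin with every power of $f_0$, so $e_0^Ny'$ and $e_0^Ne_ay'$ converge to $x$. Therefore $c(f_a,y')=c(f_a,x)=c(f_a,e_ay')$. Evaluating $c$ on $e_1f_a=f_ae_a$ at $y'$ gives $c(e_a,y)=c(e_1,f_ay')$. By compactness and symmetry, there is $C\in\NN$ such that $-C\one\le c(\lambda,y)\le C\one$ for all edges $\lambda$ of $\Lambda$ and all $y$.

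\emph{Descent.} Let $N=2C+1$, and choose $q_0$ such that $\Gg(q_0)$ contains $P^N$, $Q^N$, $e_1$ and $f_1$. Apply (b) to the relations $Q^Ne_a=e_aQ^N$, $f_ae_a=e_1f_a$, $P^Nf_a=f_aP^N$ and $e_af_a=f_1e_a$. For $q\ge q_0+C\one$ and $a\ge2$, we obtain
\begin{align*}
e_a\subseteq\Gg(q+N\chi(Q))&\Rightarrow e_a\subseteq\Gg(q),&
f_a\subseteq\Gg(q-C\one)&\Rightarrow e_a\subseteq\Gg(q),\\
f_a\subseteq\Gg(q+N\chi(P))&\Rightarrow f_a\subseteq\Gg(q),&
e_a\subseteq\Gg(q-C\one)&\Rightarrow f_a\subseteq\Gg(q).
\end{align*}
Combining all four, we find $q_1$, independent of $a$, such that for $q\ge q_1$ the inclusion $e_a\subseteq\Gg(q+Np-2C\one)$ implies $e_a\subseteq\Gg(q)$. Since $Np-2C\one\ge\one$, the inclusion $e_a\subseteq\Gg(q+\one)$ also implies $e_a\subseteq\Gg(q)$. Each $e_a$ is compact, so it lies in some $\Gg(q_1+L\one)$, and hence in $\Gg(q_1)$. The elements of the $e_a$ with source $x$ are distinct, and $c$ takes only finitely many values on them. This contradicts (c).
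\end{proof}

\section{Building Blocks}\label{sec:blocks}

Let $B$ be a model with $1\in S$. From now on, amplifications have finite index sets. We write $x\succeq0$ if $x\in K_0(B)$ is the class of a diagonal projection in an amplification of $B$. A \emph{representation} of $B$ is a unital morphism $\pi$ into an amplification of $\CC$; we also write $\pi$ for the induced map $K_0(B)\to\ZZ$. The torsion subgroup of a group $G$ is $\Tor G$.

\begin{dfn}
A model $B$ with $1\in S$ is a \emph{block} if
\begin{itemize}
\item[(B1)] $K_0(B)$ is generated by classes of diagonal projections;
\item[(B2)] the representations of $B$ separate its points; and
\item[(B3)] for each finitely generated $H\subseteq K_0(B)$ there are finitely many representations $\pi_i$ and elements $z_i\in K_0(B)$ such that $x-\sum_i\pi_i(x)z_i$ is torsion for all $x\in H$.
\end{itemize}
An \emph{enlargement} of $B$ is the corner of an amplification by a diagonal projection that dominates some $1\otimes e_{ii}$. We identify its $K$-groups with those of $B$.
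\end{dfn}

\begin{rmks}\label{rmk:blocks}
\begin{enumerate}
\item Enlargements and finite direct sums of blocks are blocks. If $B$ and $B'$ are blocks with $K_1(B)=0$ and $K_1(B')$ torsion-free, then $K_0(B\otimes B')=K_0(B)\otimes K_0(B')$. Tensor products of representations then show that $B\otimes B'$ is a block.
\item By (B1), each $x\in K_0(B)$ satisfies $x+N[1]\succeq0$ for large $N$.
\item By (B3), $K_0(B)/\Tor K_0(B)$ is a countable subgroup of $\ZZ^\NN$, and so is free by Specker's theorem. Thus $\Tor K_0(B)$ is a direct summand.
\item If $\pi$ is a representation of $A$ and $p$ is a diagonal projection in an amplification of $B$, then $\pi\otimes p:a\mapsto\pi(a)\otimes p$ is a morphism from $A$ to an amplification of $B$. Direct sums of morphisms into amplifications of $B$ are again such morphisms.
\end{enumerate}
\end{rmks}

\subsection{Blocks that carry $K$-theory}

\begin{prop}\label{prop:Kblock}
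Let $L_0$ be a countable torsion abelian group and $L_1$ a countable torsion-free abelian group. There is an untwisted block $B$ of rank $1$ with $\Tor K_0(B)\cong L_0$ and $K_1(B)\cong L_1$.
\end{prop}

\begin{proof}
Let $R=\ZZ[t,t^{-1}]$, ordered coefficientwise. We first find a countable $R$-module $\Nn$, torsion-free as a group, on which $1-t$ has cokernel $L_0$ and kernel $L_1$ (cf.\ \cite{Ro95}). Write $L_0$ as the cokernel of an injective endomorphism $\phi$ of a countable free abelian group $F$. Let $t$ act on $F$ as $1-\phi$, and put $\Nn_0=R\otimes_{\ZZ[t]}F$. Localization is exact, so $1-t$ is injective on $\Nn_0$ with cokernel $L_0$. Let $1-t$ act on $\Nn_1=\bigoplus_{i\ge0}L_1$ as the backward shift; this is locally nilpotent, so $t$ is invertible. Take $\Nn=\Nn_0\oplus\Nn_1$.

Put $b_j=j!\,(1+t)^j$. Let $D'$ be the module of sequences $f=(f_j)_{j\ge0}$ in $R$ for which $f_j/b_j$ is eventually equal to a fixed rational function $f_\infty$. Order $D=D'\oplus\Nn$ by declaring $(f,\nu)\ge0$ when all $f_j\ge0$ and either $f_\infty\ne0$ or $\nu=0$. Then $D$ is unperforated and $t$ is an order automorphism. With $e=((b_j),0)$, every element of $D$ is dominated by $he$ for some $h\ge0$ in $R$.

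To check interpolation, let $x^1,x^2\le y^1,y^2$, and choose $J$ such that all four ratios are constant for $j\ge J$. We define an interpolant $z$. For $j<J$, let $z_j$ be the coefficientwise maximum $x^1_j\vee x^2_j$. If $x^a_\infty=y^b_\infty$ for some $a,b$, then $x^a$ and $y^b$ agree for $j\ge J$ and have the same $\Nn$-component, and we give $z$ these values. Otherwise the four differences $y^b_J-x^a_J$ are positive and nonzero. Increasing $J$ multiplies them by a high power of $1+t$ and a large integer, so we may assume that they all have coefficient at least $2$ at a common power $t^l$. Then put $z_J=(x^1_J\vee x^2_J)+t^l$ and $z_j=z_Jb_j/b_J$ for $j>J$, and let the $\Nn$-component be $0$. In both cases $x^a\le z\le y^b$ for all $a,b$.

By \cite{EHS}, $D$ is the ordered $K_0$-group of a stable AF algebra $\mathfrak A$, which we regard as a model as in Examples~\ref{ex:models}(1). Two standard embeddings of finite-dimensional algebras with the same multiplicities are conjugate by a permutation matrix. So Elliott's intertwining argument gives an automorphism $\alpha$ that induces $t$ and satisfies $\alpha(S)=S$ (cf.\ Krieger \cite{Kr}). Let $p$ be a diagonal projection of class $e$, and put $B=p(\mathfrak A\rtimes_\alpha\ZZ)p$. This corner is full, and $1-t$ is injective on $D'$. The Pimsner--Voiculescu sequence gives
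\[
K_0(B)=D'/(1-t)D'\oplus L_0,\qquad K_1(B)=L_1.
\]
By Riesz decomposition, every positive element of $D$ is a sum of translates of classes of diagonal subprojections of $p$. This gives (B1).

The $j$th coordinate splits off a copy of $R$ from the ordered module $D$. It corresponds to a direct summand $\bigoplus_\ZZ\Kk$ of $\mathfrak A$ whose terms are shifted by $\alpha$. The part of $p$ in this summand is a sum of diagonal projections $q_1,\dots,q_m$ that are minimal in $B$, and there are elements $v_i$ of the semigroup of $B$ with $v_i^*v_i=q_1$ and $v_iv_i^*=q_i$. For $s$ in this semigroup, $v_i^*sv_{i'}$ is $0$ or $q_1$. So compression to this direct summand of $B$ is a representation $\pi_j$, and $\pi_j[(f,\nu)]=f_j(1)$. The common kernel of the $\pi_j$ is a $\gamma$-invariant ideal containing no nonzero projection of the AF algebra $p\mathfrak Ap$. Hence it is zero, which gives (B2).

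Finally, fix $J$. For $j<J$ let $z_j\in D'$ be the $j$th unit sequence, and let $z_J=(0,\dots,0,1,b_{J+1}/b_J,b_{J+2}/b_J,\dots)$. If $f_j/b_j$ is constant for $j\ge J$, then $f=\sum_{j\le J}f_jz_j\equiv\sum_{j\le J}f_j(1)z_j$ modulo $(1-t)D'$. This gives (B3), and shows that $D'/(1-t)D'$ is torsion-free.
\end{proof}

\subsection{Blocks that carry traces}

Let $J_m\in M_m$ be the truncated shift, which has degree $1$ for $\delta(i)=i$. For $M\ge1$, let $J=(J_m)_{m\ge M}$ and $\Pp_M=C^*(1,J)\subseteq\prod_{m\ge M}M_m$. The projections $J^iJ^{*i}$ and $J^{*i}J^i$ generate a Boolean algebra, and the elements $eJ^i$ and $J^{*i}e$, with $e$ in this Boolean algebra, make $\Pp_M$ an untwisted model of rank $1$.

Fix $n'\ge0$. Put $K=\TT^{n'}$ and $C_M=\Pp_M^{\otimes n'}$, with $C_M=\CC$ if $n'=0$. For $M'\ge M$, restriction gives a unital morphism $q:C_M\to C_{M'}$.

\begin{lemma}\label{lem:Tblock}
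Each $C_M$ is a block with $K_1(C_M)=0$ and $K_0(C_M)$ torsion-free. There is an equivariant surjection $C_M\to C(K)$ sending the generators to the coordinate functions; let $\chi:K_0(C_M)\to\ZZ$ be the rank in this quotient. Then:
\begin{enumerate}
\item the representations $\pi_m$ given by $J_m$ in each factor satisfy $m^{-n'}\pi_m(x)\to\chi(x)$ for all $x\in K_0(C_M)$;
\item if $\chi(x)=0$, then $q_*(x)+n'[1]\succeq0$ in $K_0(C_{M'})$ for all large $M'$;
\item if $\tau_{M'}$ is a tracial state on $C_{M'}$ for each $M'$, then every limit point of the sequence $\tau_{M'}\circ q$ factors through $C(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projections $d=1-J^*J$ and $d'=1-JJ^*$ have rank one in every coordinate. The product $J^{m-1}d'J^{*(m-1)}d$ is nonzero only in the $m$th coordinate, so $\Pp_M$ contains $I=\bigoplus_mM_m$. Modulo $I$, the elements $J^{*i}dJ^j$ and $J^id'J^{*j}$ are matrix units for an ideal $\Kk\oplus\Kk$. The quotient by this ideal is generated by a unitary of degree $1$, so it is $C(\TT)$, and the index of the generator is $\pm([d]-[d'])$. Hence $K_1(\Pp_M/I)=0$ and $K_0(\Pp_M/I)=\ZZ[1]\oplus\ZZ[d]$.

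It follows that $K_1(\Pp_M)=0$, that (B1) holds, and that taking ranks identifies $K_0(\Pp_M)$ with the group of integer sequences that are eventually of the form $am+b$. The rank in $C(\TT)$ is $a$. The sequences that have this form for $m\ge L$ are freely parameterized by their coordinates $M,\dots,L+1$, which gives (B3). Condition (B2) is clear. Taking tensor products proves the opening assertions and (1).

Let $d_i,d_i'$ be the copies of $d,d'$ in the $i$th factor. In $C_{M'}$ each of these is equivalent to $M'$ mutually orthogonal diagonal projections. So every tracial state is at most $1/M'$ on them, and since they generate the kernel of the map to $C(K)$, we get (3). If $\chi(x)=0$, then for large $M'$ the class $q_*(x)$ is a fixed integer combination of tensor products of $[1]$'s and $[d]$'s, each having at least one factor $[d]$. So $q_*(x)+L\sum_i[d_i]\succeq0$ for some $L$ independent of $M'$. Since $[1]-L[d_i]\succeq0$ for $M'\ge L$, we get (2).
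\end{proof}

\section{Simple Limits of Blocks}\label{sec:limit}

Throughout this section $0\le n'\le n$, and $K=\TT^{n'}$ acts continuously and affinely on a nonempty metrizable Choquet simplex $T$. We fix a countable abelian group $G$, an element $u\in G$, and a homomorphism $\rho:G\to\Aff T$ such that $\rho(u)=1$ and $\rho(G)$ is a dense subset of the space $(\Aff T)^K$ of invariant functions. We write $g>0$ if $\rho(g)$ is strictly positive.

\begin{theorem}\label{thm:limit}
Let $X=\varinjlim X_l$ be the limit of a sequence of blocks of rank $n$, and suppose that $\Tor K_0(X)\cong\Tor G$. Then there is a sequence of twisted blocks $A_j$ of rank $n$, with unital morphisms, whose limit $A$ is classifiable with invariant $(G,u,K_1(X),T,\rho)$. For $j\ge1$, the group $K_1(A_j)$ is isomorphic to some $K_1(X_l)$.

If the sequence $(X_l)$ is untwisted, and either $n'=0$ or $T=\Prob(K)$ with the translation action, then the sequence $(A_j)$ can be taken untwisted.
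\end{theorem}

We need one fact about $G$.

\begin{lemma}\label{lem:shen}
Let $G'$ be a finitely generated abelian group, $\delta:G'\to G$ a homomorphism, and $P\subseteq G'$ a nonempty finite set with $\delta(g)>0$ for $g\in P$. For each $L$ there are a nonempty finite set $V$, elements $e_v>0$ of $G$, and homomorphisms $\beta_v:G'\to\ZZ$ with $\beta_v\ge L$ on $P$, such that $\delta(g)-\sum_v\beta_v(g)e_v\in\Tor G$ for all $g\in G'$.
\end{lemma}

\begin{proof}
Since $T$ is a simplex, $\Aff T$ has Riesz interpolation, and by averaging so does $(\Aff T)^K$. By density, $G/\Tor G$ with the strict ordering is a simple dimension group, and it is not cyclic. By \cite{EHS} and telescoping, it is an inductive limit of groups $\ZZ^V$ under matrices with all entries at least $2$. The map $G'\to G/\Tor G$ lifts to some stage at which the images of $P$ are positive and nonzero. At a late enough stage all their coordinates are at least $L$. Let the $\beta_v$ be the coordinates there, and let the $e_v$ be lifts to $G$ of the images of the basis vectors.
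\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Identify $\Tor K_0(X)$ with $\Tor G$. By Remarks~\ref{rmk:blocks}(3), there are homomorphisms $\eta_l:K_0(X_l)\to\Tor G$ extending the canonical maps on $\Tor K_0(X_l)$. Fix an enumeration of $\{g\in G:g>0\}$, a set which generates $G$, and a dense sequence $(f_i)$ in the unit ball of $\Aff T$.

\smallskip\emph{The inductive data.} At stage $j$ we will have a block
\[
A_j=A_j^X\oplus\bigoplus_{v\in V}A_j^v\oplus\bigoplus_{w\in W}A_j^w,
\]
where $A^X_j$ is an enlargement of some $X_l$, each $A^v_j$ is an enlargement of $\CC$, and the $A^w_j$ are enlargements of a common $C_M$. For $x\in K_0(A_j)$, with components $x_X,x_v,x_w$, put $\eta(x)=\eta_l(x_X)$, $\chi_v(x)=x_v$ and $\chi_w(x)=\chi(x_w)$. We will also have a chart $(\tau_w,\mu_w)_{w\in W}$, elements $e_b>0$ for $b\in V\cup W$, a finitely generated subgroup $G_j\ni u$ of $G$, and a homomorphism $\sigma_j:G_j\to K_0(A_j)$ with $\sigma_j(u)=[1]$, such that
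\begin{itemize}
\item[(I1)] $g=\eta(\sigma_jg)+\sum_{b\in V\cup W}\chi_b(\sigma_jg)e_b$ for $g\in G_j$;
\item[(I2)] for each representation $\pi$ of one of the displayed summands, $\pi\circ\sigma_j$ is an integer multiple of some $\chi_b\circ\sigma_j$;
\item[(I3)] $\sum_w|\chi_w[1]\rho(e_w)-h_w|<2^{-j}$ on $T$.
\end{itemize}
For $z\in K$, let $\tr_{w,z}$ be the tracial state on $A_j$ given by evaluating the summand $A_j^w$ at $z$ and taking the normalized trace. For self-adjoint $a\in A_j$, define $\hat a\in\Aff T$ by
\[
\hat a(\tau)=\sum_w\int_K\tr_{w,z}(a)\,d\mu^\tau_w(z).
\]
We start from the degenerate stage $A_0=\CC$, with a single $v$, $e_v=u$, $G_0=\ZZ u$ and no other summands. All conditions involving traces of $A_0$ are to be ignored.

Suppose that stage $j$ is given, and put $\varepsilon=2^{-j}$ and $m=(j+1)!$. In Steps 1--4 we construct stage $j+1$ and a unital morphism $\varphi_j:A_j\to A_{j+1}$.

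\smallskip\emph{Step 1: Test sets.} Choose a finitely generated subgroup $H_j\subseteq K_0(A_j)$ containing $\sigma_j(G_j)$ and the classes of the units of the summands. Choose a finite set $F_j\supseteq\varphi_{j-1}(F_{j-1})$ of self-adjoint contractions in $A_j$ which contains, for each $i\le j$, an element $a$ with
\begin{equation}\label{eq:lift}
\tr_{w,z}(a)=f_i(z\tau_w)\qquad(w\in W,\ z\in K).
\end{equation}
Such elements exist because $A^w_j$ maps onto a matrix algebra over $C(K)$. By the usual bookkeeping, we make these choices so that the images of each element of each $K_0(A_i)$ eventually lie in $H_j$, and the images of each self-adjoint contraction in each $A_i$ have distance to $F_j$ tending to $0$.

By (B2) and (B3), choose finitely many representations $\pi_i$ $(i\in I)$ of summands of $A_j$, and $z_i\in K_0(A_j)$, such that
\begin{equation}\label{eq:dual}
x-\sum_i\pi_i(x)z_i\text{ is torsion }(x\in H_j),\qquad\max_i\|\pi_i(a)\|>\|a\|-\varepsilon\ (a\in F_j).
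\end{equation}
Whenever we add representations to this family, we set the new $z_i$ equal to $0$.

\smallskip\emph{Step 2: A left inverse for $\sigma_j$.} By (I1), $\eta+\sum_b\chi_b(\cdot)e_b$ is a left inverse for $\sigma_j$. Add to it $\sum_i\pi_i(\cdot)g$, where $g>0$. By (I2), we can cancel the effect on $\sigma_j(G_j)$ by subtracting fixed integer multiples of $g$ from the $e_b$. If $\rho(g)$ is small enough, the coefficients remain positive and (I3) remains true. Including the $\chi_v$ among the $\pi_i$, we obtain a homomorphism
\begin{equation}\label{eq:kappa}
\kappa_j(x)=\eta(x)+\sum_{w\in W}\chi_w(x)g_w+\sum_{i\in I}\pi_i(x)g_i
\end{equation}
on $K_0(A_j)$, with $\kappa_j\sigma_j=\mathrm{id}$ and all $g_w,g_i>0$. For $j\ge1$ we have
\begin{equation}\label{eq:small}
\sum_w|\chi_w[1]\rho(g_w)-h_w|<\varepsilon,\qquad\sum_{i\in I}\pi_i[1]\rho(g_i)<\varepsilon;
\end{equation}
the second inequality follows from the first because $\kappa_j[1]=u$.

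We also need a formula for $\kappa_j$ without the $\chi_w$. For $w\in W$, let $\pi_w$ be the representation of $A_j^w$ given by $J_L$ in each factor, and choose $g_w'>0$ with $L^{n'}\rho(g'_w)$ close to $\rho(g_w)$. The homomorphism $\xi(x)=\sum_w(\chi_w(x)g_w-\pi_w(x)g_w')$ kills torsion, so $\xi(x)=\sum_i\pi_i(x)\xi(z_i)$ on $H_j$. By Lemma~\ref{lem:Tblock}(1), we can make the $\rho(\xi(z_i))$ so small that $g_i'=g_i+\xi(z_i)>0$ for $i\in I$. With $I'=I\sqcup W$, we get
\begin{equation}\label{eq:kappa2}
\kappa_j(x)=\eta(x)+\sum_{i\in I'}\pi_i(x)g'_i\qquad(x\in H_j).
\end{equation}

Let $P$ consist of $u$, all the $g_w$, $g_i$ and $g_i'$, and the first $j+1$ positive elements in our enumeration. Let $H'$ be the group generated by $H_j$ and the $z_i$, and let $G_{j+1}$ be generated by $G_j$, $P$ and $\kappa_j(H')$.

Each summand of $A_{j+1}$ will be obtained by giving a morphism from $A_j$ into an amplification of a block and cutting down by the image of $1$.

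\smallskip\emph{Step 3: The summands of type $C_M$.} By Lemma~\ref{lem:chart}, choose a chart $(\tau_{w'},\mu_{w'})_{w'\in W'}$ whose operator $E$ satisfies
\begin{gather*}
\|Ef-f\|<\varepsilon\quad\text{for }f\in\{\hat a:a\in F_j\}\cup\{f_1,\dots,f_{j+1}\},\\
|E\rho(g)-\rho(g)|<\tfrac\varepsilon4\rho(g)\quad\text{for }g\in P.
\end{gather*}
Note that $E\rho(g)=\sum_{w'}\rho(g)(\tau_{w'})h_{w'}$. For each integer $N$, choose homomorphisms $\beta_{w'}:G_{j+1}\to m\ZZ$ and elements $e_{w'}>0$ such that, as $N\to\infty$,
\[
\beta_{w'}(g)/N\to\rho(g)(\tau_{w'})\ \text{ for all }g,\qquad N\rho(e_{w'})\to(1-\tfrac\varepsilon4)h_{w'}\ \text{ uniformly}.
\]
The first is done by rounding on a basis of $G_{j+1}/\Tor G_{j+1}$, and the second by density. Also choose lists $Z_{w,w'}$ of $\beta_{w'}(g_w)/m$ points of $K$ whose normalized counting measures converge weak* to the normalization of $\mu_w^{\tau_{w'}}$. (If that measure is zero, any lists will do.) Put $\delta(g)=g-\sum_{w'}\beta_{w'}(g)e_{w'}$, so that $\rho(\delta(g))\to\rho(g)-(1-\frac\varepsilon4)E\rho(g)$. Fix $N$ so large that the following hold for $g\in P$, $a\in F_j$, $w'\in W'$ and $\zeta\in K$:
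\begin{gather}
\delta(g)>0,\qquad\beta_{w'}(g)\ge m(n'+1),\qquad\sum_{w'}|\beta_{w'}(u)\rho(e_{w'})-h_{w'}|<\frac\varepsilon2,\label{eq:N1}\\
\Big|\sum_{w'}\frac{\beta_{w'}(g)}{\beta_{w'}(u)}h_{w'}-\rho(g)\Big|<\varepsilon\rho(g),\label{eq:N2}\\
\Big|\sum_w\frac{m\chi_w[1]}{\beta_{w'}(u)}\sum_{z\in Z_{w,w'}}\tr_{w,\zeta z}(a)-\hat a(\zeta\tau_{w'})\Big|<\varepsilon,\qquad\sum_{i\in I}\pi_i[1]\frac{\beta_{w'}(g_i)}{\beta_{w'}(u)}<\varepsilon.\label{eq:N3}
\end{gather}
For \eqref{eq:N3} we use \eqref{eq:small} and the identity $\hat a(\zeta\tau_{w'})=\sum_w\int\tr_{w,\zeta z}(a)\,d\mu_w^{\tau_{w'}}(z)$, which follows from equivariance. The convergence is uniform in $\zeta$ because the translates of a continuous function on $K$ form a compact set.

Fix $w'$ and put $\beta=\beta_{w'}/m$. The homomorphism
\[
\Delta(x)=\sum_w\beta(g_w)\big(\chi(x_w)[1_{C_M}]-x_w\big)\in K_0(C_M)
\]
kills torsion and satisfies $\chi\circ\Delta=0$. By Lemma~\ref{lem:Tblock}(2) and \eqref{eq:N1}, for large $M'$ there are diagonal projections $p_i=1\oplus p_i'$ over $C_{M'}$ of class $\beta(g_i)[1]+q_*\Delta(z_i)$. Writing $a_w$ for the component of $a$ in $A^w_j$, and applying $q\gamma_z$ entrywise, define
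\[
\theta(a)=\bigoplus_w\bigoplus_{z\in Z_{w,w'}}q\gamma_z(a_w)\ \oplus\ \bigoplus_{i\in I}\pi_i(a)\otimes p_i,\qquad\varphi^{w'}=\theta^{\oplus m}.
\]
The maps $\gamma_z$ are morphisms when $\UU=\TT$, and this is the only place where the twist is used. For $x\in H_j$, \eqref{eq:dual} gives $\sum_i\pi_i(x)\Delta(z_i)=\Delta(x)$, so \eqref{eq:kappa} gives
\[
\varphi^{w'}_*(x)=\beta_{w'}(\kappa_jx)[1_{C_{M'}}].
\]
Since $\chi[p_i]=\beta(g_i)$, the two inequalities in \eqref{eq:N3} give
\begin{equation}\label{eq:star}
|\tr_{w',\zeta}(\varphi^{w'}(a))-\hat a(\zeta\tau_{w'})|<2\varepsilon\qquad(a\in F_j,\ \zeta\in K).
\end{equation}
Both conclusions survive if we increase $M'$ and compose with the restriction map. By Lemma~\ref{lem:Tblock}(3), we can therefore choose one $M'$ for all $w'$ such that
\begin{equation}\label{eq:circle}
\parbox{0.82\textwidth}{on $\varphi^{w'}(F_j)$, each tracial state of $A^{w'}_{j+1}$ is within $\varepsilon$ of an average of the states $\tr_{w',\zeta}$.}
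\end{equation}

\smallskip\emph{Step 4: The remaining summands.} Apply Lemma~\ref{lem:shen} to $\delta$ and $P$ with $L=m^2$, obtaining $\beta_{v'}$ and $e_{v'}$ for $v'\in V'$. Put
\[
\varphi^{v'}=\bigoplus_{i\in I'}\pi_i^{\oplus\beta_{v'}(g_i')}.
\]
By \eqref{eq:kappa2}, $\varphi^{v'}_*=\beta_{v'}\kappa_j$ on $H_j$.

The homomorphism $t(g)=g-\sum_{b\in V'\cup W'}\beta_b(g)e_b$ maps $G_{j+1}$ into $\Tor G$ and fixes torsion elements. For large $l'>l$ it lifts to a homomorphism $t':G_{j+1}\to\Tor K_0(X_{l'})$. Let $\psi$ be the projection onto $A_j^X$ followed by the connecting map $X_l\to X_{l'}$, applied entrywise, and put $D=t'\kappa_j-\psi_*$ on $H'$. If $x\in H'$ is torsion, then $D(x)$ vanishes in $K_0(X)$. Since $\Tor H'$ is finite, we may increase $l'$ so that $D$ kills it. Then $D(x)=\sum_i\pi_i(x)D(z_i)$ on $H_j$.

Fix $v_0\in V'$. In what follows, $N_0$ and $N_1$ are positive multiples of the order of $\eta_{l'}[1]$. By Remarks~\ref{rmk:blocks}(2), for large $N_0$ there are diagonal projections $p_i''$ over $X_{l'}$ of class $N_0\beta_{v_0}(g_i')[1]+D(z_i)$, for $i\in I'$. Put
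\[
\omega^X=\psi\oplus\bigoplus_{i\in I'}\pi_i\otimes p''_i,\qquad\theta^X=(\varphi^{v_0}\otimes1_{X_{l'}})^{\oplus N_1},\qquad\varphi^X=\omega^X\oplus(\theta^X)^{\oplus m},
\]
with $N_1$ so large that $\omega^X(1)\precsim\theta^X(1)$.

The maps $\varphi^X$, $\varphi^{v'}$ and $\varphi^{w'}$ define $A_{j+1}$ and $\varphi_j$. Each of them contains $\pi_i\otimes1$ as a direct summand for every $i\in I$, so the summands of $A_{j+1}$ are enlargements. Define
\[
\sigma_{j+1}(g)=\Big(t'(g)+(N_0+mN_1)\beta_{v_0}(g)[1_{X_{l'}}],\ \big(\beta_{v'}(g)\big)_{v'},\ \big(\beta_{w'}(g)[1_{C_{M'}}]\big)_{w'}\Big).
\]
By construction,
\begin{equation}\label{eq:K0}
(\varphi_j)_*=\sigma_{j+1}\kappa_j\quad\text{on }H_j.
\end{equation}
In particular $\sigma_{j+1}(u)=[1]$. Condition (I1) follows from the definition of $t$ and the choice of $N_0$ and $N_1$. Condition (I2) follows from the form of $\sigma_{j+1}$, and (I3) is part of \eqref{eq:N1}. This completes the induction. Let $A=\varinjlim(A_j,\varphi_j)$.

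If $n'=0$, no twist has been used. If $T=\Prob(K)$, use at every stage the chart with one index, $\tau_w$ the point mass at $1$, and $\mu_w^\tau=\tau$. Then $E$ is the identity and all points of the lists $Z_{w,w'}$ can be taken to be $1$, so again no twist is used.

\smallskip\emph{Step 5: $K$-theory and classifiability.} By \eqref{eq:K0}, $(\varphi_j)_*\sigma_j=\sigma_{j+1}$ on $G_j$. So the injective maps $\sigma_j$ induce an injection $G\to K_0(A)$ sending $u$ to $[1]$. It is onto by \eqref{eq:K0} and the choice of the $H_j$, and the image of $x\in H_j$ corresponds to $\kappa_j(x)$. Only the maps $\psi$ contribute to $K_1$, so $K_1(A)\cong K_1(X)$.

Let $a\in A_i$ be self-adjoint with nonzero image in $A$. By \eqref{eq:dual}, for large $j$ its image in $A_j$ is not killed by all the representations chosen there. Its image in $A_{j+1}$ is then full in every summand. Hence $A$ is simple. It is nuclear and satisfies the UCT by Lemma~\ref{lem:permanence} and Remark~\ref{rmk:UCT}.

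Each $\varphi_j$ has the form $\omega\oplus\theta^{\oplus m}$, with $m=(j+1)!$ and $\omega(1)\precsim\theta(1)$. This is explicit for $\varphi^X$ and $\varphi^{w'}$; for $\varphi^{v'}$, divide the multiplicities, which are at least $m^2$, by $m$ with remainder. So $A_{j+1}$ contains a copy of $M_m$ that commutes with $\varphi_j(A_j)$ and has unit $1-\omega(1)$. Let $a\in A_+$ be nonzero. By simplicity $1=\sum_{i=1}^Lc_i^*ac_i$ for some $c_i\in A$. Approximating, for all large $j$ we find $b\in(A_j)_+$ such that $1\precsim b^{\oplus L}$ over $A_j$ and the image of $b$ in $A$ is $\precsim a$. If $m\ge L$, then
\[
\omega(1)\precsim\theta(1)\precsim\theta(b)^{\oplus L}\precsim\varphi_j(b)\precsim a.
\]
Every matrix algebra embeds unitally in $M_{(j+1)!}$ for large $j$, so $A$ is $\Zz$-stable by (C3).

\smallskip\emph{Step 6: Traces.} For $a\in F_j$, \eqref{eq:star} shows that $\widehat{\varphi_j(a)}$ is within $2\varepsilon$ of $E\hat a$, and hence within $3\cdot2^{-j}$ of $\hat a$. So the tracial states $a\mapsto\hat a(\tau)$ on the $A_j$ converge to a tracial state $\Phi(\tau)$ on $A$. The map $\Phi:T\to T(A)$ is continuous and affine, and
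\begin{equation}\label{eq:Phi}
|\Phi(\tau)(a)-\hat a(\tau)|\le6\cdot2^{-j}\qquad(a\in F_j).
\end{equation}
The element $a$ in \eqref{eq:lift} has $\hat a=Ef_i$ for the chart of stage $j$, and this is within $2^{1-j}$ of $f_i$. So each $f_i$ is a uniform limit of functions $\tau\mapsto\Phi(\tau)(a)$, and $\Phi$ is injective.

The state $a\mapsto\hat a(\tau)$ on $A_{j+1}$ takes the value $\sum_{w'}h_{w'}(\tau)\beta_{w'}(g)/\beta_{w'}(u)$ on $\sigma_{j+1}(g)$. By \eqref{eq:N2}, $\Phi(\tau)$ takes the value $\rho(g)(\tau)$ on every $g>0$, and therefore on every $g\in G$.

It remains to show that $\Phi$ is onto. Let $\tau'\in T(A)$. Every trace on $A_{j+1}$ is nonnegative on $\sigma_{j+1}(P)$. So $\tau'$ is nonnegative on each $g>0$, and hence $\tau'(g)\le\sup\rho(g)$ for all $g\in G$. Let $p$ be the sum of the units of $A^X_{j+1}$ and the $A^{v'}_{j+1}$. Its class in $G$ is $\kappa_{j+1}[p]$, so \eqref{eq:kappa} and \eqref{eq:small} at stage $j+1$ give $\tau'(p)\le2^{-j-1}$. Together with \eqref{eq:circle} and \eqref{eq:star}, this shows that on $F_j$ the trace $\tau'$ is within $4\cdot2^{-j}$ of an average of the functionals $a\mapsto\hat a(\zeta\tau_{w'})$. Since each $\hat a$ is affine, this average is $a\mapsto\hat a(\tau^{(j)})$ for some $\tau^{(j)}\in T$. By \eqref{eq:Phi}, $\Phi(\tau^{(j)})\to\tau'$. The range of $\Phi$ is compact, so it contains $\tau'$.
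\end{proof}

Applying the theorem to itself removes the restriction on $K_1$, at the cost of one more rank.

\begin{prop}\label{prop:rank2}
Let $L_0$ be a countable torsion abelian group and $L$ any countable abelian group. There is a limit $X$ of untwisted blocks of rank $2$ with $\Tor K_0(X)\cong L_0$ and $K_1(X)\cong L$.
\end{prop}

\begin{proof}
By taking a direct sum with a block from Proposition~\ref{prop:Kblock}, we may assume that $L_0=0$, and that $L$ is either torsion or has noncyclic quotient $L/\Tor L$. (If this quotient is $\ZZ$, it splits off.)

A countable abelian group whose quotient by torsion is not cyclic has a homomorphism onto a dense subgroup of $\RR$ containing $1$. So Proposition~\ref{prop:Kblock} and Theorem~\ref{thm:limit}, with $n'=0$ and $T$ a point, give limits $A'=\varinjlim A_j'$ and $A''=\varinjlim A_j''$ of untwisted blocks of rank $1$ with $(K_0,K_1)$ as follows:
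\[
\begin{array}{l|cc}
&A'&A''\\\hline
L\text{ torsion}&(\QQ\oplus L,0)&(\QQ\oplus\QQ/\ZZ,0)\\
L/\Tor L\text{ not cyclic}&(L,0)&(\QQ,\ZZ)
\end{array}
\]
Moreover $K_1(A'_j)=0$ and $K_1(A''_j)$ is torsion-free, so the $A'_j\otimes A''_j$ are blocks of rank $2$ by Remarks~\ref{rmk:blocks}(1). Let $X=A'\otimes A''$. By the K\"unneth formula, its $K$-groups are $(\QQ,\Tor_1^\ZZ(L,\QQ/\ZZ))=(\QQ,L)$ in the first case, and $(L\otimes\QQ,L)$ in the second.
\end{proof}

\section{The Range Theorem}\label{sec:range}

\begin{theorem}\label{thm:range}
Let $A$ be a unital, stably finite, classifiable $C^*$-algebra and let $k\ge2$. The following are equivalent:
\begin{enumerate}
\item $A$ is Morita equivalent to $C^*(\Lambda,c)$ for a regular $k$-graph $\Lambda$ and a cocycle $c$;
\item $A$ satisfies $(\mathrm T_{k-1})$, and if $k=2$ then $K_1(A)$ is torsion-free.
\end{enumerate}
If these hold and $A$ has real rank zero, then one can take $c=1$.
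\end{theorem}

The implication that remains to be supplied is the following.

\begin{prop}\label{prop:necessary}
In Theorem~\ref{thm:range}, (1) implies (2).
\end{prop}

\begin{proof}
Put $B=C^*(\Lambda,c)$ and $B_v=s_vBs_v$. Each $B_v$ is simple, finite and Morita equivalent to $A$.

Suppose first that for some $v$ every $v\Lambda^m$ is a singleton. Then $B_v$ is densely spanned by homogeneous unitaries $s_\lambda s_\mu^*$, and its gauge-fixed subalgebra is $\CC$. So $B_v$ is a twisted group algebra of a subgroup of $\ZZ^k$, that is, a simple noncommutative torus. It has free $K$-groups, and real rank zero by \cite{BKR}. So (2) holds by (C2).

Now suppose that there is no such $v$. Then $\Lambda^\infty$ has no isolated points. Also, the directed graph $E$ with vertices $\Lambda^0$ and edges $\Lambda^{\one}$ has no cycles. Indeed, a cycle $\lambda$ at $v$ would give an isometry $s_\lambda$ in the finite algebra $B_v$. Its powers would be unitary, so each $v\Lambda^{Nd(\lambda)}$, and hence each $v\Lambda^m$, would be a singleton.

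Let $K=\{z\in\TT^k:z_1\cdots z_k=1\}\cong\TT^{k-1}$. By the Cuntz--Krieger relation, the fixed-point algebra $B^K$ is densely spanned by the $s_\lambda s_\mu^*$ with $d(\lambda),d(\mu)\in\NN\one$. So it is a quotient of $C^*(E)$, and is AF \cite{KPR}. Since $\NN^k$ maps onto $\widehat K=\ZZ^k/\ZZ\one$, the same relation shows that the action of $K$ is saturated. Thus $B\rtimes K$ is Morita equivalent to $B^K$, and is AF. If $k=2$, Takai duality and the Pimsner--Voiculescu sequence embed $K_1(A)$ in the torsion-free group $K_0(B\rtimes K)$.

Identify $T(A)$ with the set of densely defined lower semicontinuous traces on $B$ that take the value $1$ on $[1_A]\in K_0(B)$. The gauge action is trivial on $K_0(B)$. So $K$ acts continuously and affinely on $T(A)$, and fixes the functions in $\rho_A(K_0(A))$.

Conversely, let $f\in\Aff T(A)$ be invariant, and fix a vertex $v$. Then $f$ is a uniform limit of functions $\tau\mapsto\tau(b)$ with $b\in B_v$, and by averaging we may take $b\in B^K$. For $d(\lambda),d(\mu)\in\NN\one$ with $s(\lambda)=s(\mu)$, we have $\tau(s_\lambda s_\mu^*)=\tau(s_\mu^*s_\lambda)$, and this vanishes unless $\lambda=\mu$ because $E$ has no cycles. Hence $f$ lies in the closed real span of the functions $\rho_A[s_w]$, $w\in\Lambda^0$.

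It remains to approximate $t\rho_A[s_w]$, for $t\in\RR$, by elements of $\rho_A(K_0(A))$. Since $B$ is simple, $\Gg_\Lambda^\partial$ is minimal. As there are no isolated points, each orbit meets $Z(w)$ in an infinite set. So for any $N$ there are $N$ disjoint nonempty compact open subsets of $Z(w)$, all carried by bisections onto one compact open set $U$. By minimality, the rest of $Z(w)$ is a finite disjoint union of compact open sets that are carried by bisections onto subsets of $U$. Let $U_i$ be the atoms of the partition of $U$ generated by these subsets. Then $[s_w]=\sum_in_i[1_{U_i}]$ with all $n_i\ge N$. So $\rho_A(\sum_i\lfloor tn_i\rfloor[1_{U_i}])$ is within $\|\rho_A[s_w]\|/N$ of $t\rho_A[s_w]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
In view of Proposition~\ref{prop:necessary}, we assume (2) and prove (1). Put $n=k-1$. By Proposition~\ref{prop:Kblock} if $k=2$, and by Proposition~\ref{prop:rank2} if $k\ge3$, there is a limit $X$ of untwisted blocks of rank $n$ with $\Tor K_0(X)\cong\Tor K_0(A)$ and $K_1(X)\cong K_1(A)$. Theorem~\ref{thm:limit}, with $n'=n$, gives a unital classifiable model of rank $n$ with the same invariant as $A$. It is isomorphic to $A$ by (C1), so Theorem~\ref{thm:graph} gives (1). If $A$ has real rank zero, then (C2) allows us to take $n'=0$, and the model is untwisted.
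\end{proof}

\begin{cor}\label{cor:rr0}
Every stably finite classifiable $C^*$-algebra $A$ of real rank zero is Morita equivalent to $C^*(\Lambda)$ for a regular $3$-graph $\Lambda$. A regular $2$-graph suffices if and only if $K_1(A)$ is torsion-free.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:range} and (C2) to a nonzero corner of $A$.
\end{proof}

\begin{cor}\label{cor:hierarchy}
For each $k\ge2$ there is a regular $(k+1)$-graph whose $C^*$-algebra is simple and is not Morita equivalent to any twisted $C^*$-algebra of a regular $k$-graph.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:limit} with $n=n'=k$, $T=\Prob(\TT^k)$, $G=\QQ$ and $X=\CC$. The resulting model $A$ is untwisted, so it is Morita equivalent to the algebra of a regular $(k+1)$-graph. If $A$ satisfied $(\mathrm T_{k-1})$, then $\TT^{k-1}$ would act on the extreme boundary $\TT^k$ with only constant invariant functions, and hence transitively. But its homogeneous spaces are tori of dimension less than $k$.
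\end{proof}

\begin{prop}\label{prop:hopf}
There is a simple twisted $2$-graph algebra that is not Morita equivalent to $C^*(\Lambda)$ for any finitely aligned higher-rank graph $\Lambda$.
\end{prop}

\begin{proof}
Let $\TT$ act on $T=\Prob(S^3)$ through the Hopf fibration $S^3\to S^2$, and let $G\ni1$ be a countable dense subgroup of $C(S^2,\RR)$. Theorems~\ref{thm:limit} and~\ref{thm:graph}, with $X=\CC$ and $n=n'=1$, give a classifiable algebra $A$ with these data that is Morita equivalent to a twisted $2$-graph algebra. Suppose that $A$ is Morita equivalent to $C^*(\Lambda)$. By Theorem~\ref{thm:desing} we may assume that $\Lambda$ is regular.

Fix a vertex $v$, and identify the bounded positive traces on $B=s_vC^*(\Lambda)s_v$ with the finite measures on $S^3$. The restriction of a trace to $C(Z(v))$ determines its average over the gauge action, and hence its pairing with $K_0$. Conversely, the pairing determines the restriction. So two traces have the same restriction exactly when their measures have the same image on $S^2$. In particular, the gauge action preserves total mass and so is induced by an action on $S^3$. Two points of a fibre have the same gauge average, so the fibres are the orbits of this action.

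Fix a fibre, and let $\mu$ be the common restriction to $C(Z(v))$ of the traces given by its points. For a compact open bisection $U$ of $\Gg^\partial_\Lambda|_{Z(v)}$, let $\operatorname{Fix}U$ be the set of units that it fixes. Integrating the vector states of the orbit representations against $\mu$ gives a positive functional $\tau_\mu$ with $\tau_\mu(1_U)=\mu(\operatorname{Fix}U)$. It is a trace because $\mu$ is invariant. Outside any compact open neighborhood of $\operatorname{Fix}U$, the bisection $U$ splits into pieces with disjoint range and source, on which traces vanish. Hence every trace $\tau$ restricting to $\mu$ satisfies $|\tau(1_U)|\le\tau_\mu(1_U)$. So $\tau_\mu$ is extreme among these traces, and is therefore given by a point of the fibre.

The other points of the fibre give the traces $\tau_\mu\circ\gamma_z$. Such a trace is nonnegative on all homogeneous $1_U$ only if it equals $\tau_\mu$. So the points of $S^3$ whose traces are nonnegative on all $1_U$ form a closed set meeting each fibre exactly once. This gives a continuous section of the Hopf fibration, which is impossible since $H_2(S^3)=0$.
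\end{proof}

\begin{rmks}
For the rank-two Bratteli diagrams of \cite{PRRS}, the group $K_0$ is torsion-free and $K_1$ is isomorphic to a subgroup of $K_0$ with torsion quotient. Corollary~\ref{cor:rr0} shows that neither restriction applies to $2$-graphs in general. It covers all simple A$\TT$ algebras of real rank zero that are not elementary, and allows arbitrary torsion in $K_0$. The Cantor equivalence relations of \cite{Pu} realize torsion-free $K$-groups, and the models of \cite{Li,IR} realize all stably finite classifiable algebras. Theorem~\ref{thm:range} shows how much is lost when the groupoid is required to come from a higher-rank graph: if the rank and the twist are unrestricted, the only obstruction is the torus condition on traces.

By Theorem~\ref{thm:desing}, admitting finitely aligned graphs adds no new Morita equivalence classes when all ranks are allowed. For a fixed rank the picture is incomplete. Theorem~\ref{thm:sharp} concerns groupoids, and we do not know whether the algebra of a finitely aligned $k$-graph is always Morita equivalent, merely as a $C^*$-algebra, to that of a regular $k$-graph. Nor have we determined the untwisted range outside real rank zero; Proposition~\ref{prop:hopf} shows that it is strictly smaller than the twisted one.
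\end{rmks}

\end{document}
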